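\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{hypM}{Hypothesis M}
\newtheorem*{hypMM}{Hypothesis M$'$}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\ }
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ptop}{P_{\mathrm{top}}}

\title[Random Anosov maps without a mixing hypothesis]
{Thermodynamic formalism for random Anosov maps without a mixing hypothesis}
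\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a uniformly hyperbolic random dynamical system is uniformly
mixing on fibres whenever its stable or unstable direction is one-dimensional,
or its fibre is an infranilmanifold. Every uniformly H\"older potential then has
a unique relative equilibrium state, whose quenched correlations decay
exponentially with a deterministic constant. This removes both mixing hypotheses
from the theorems of Amorim, Castro, Saussol and Vaienti and strengthens their
conclusion. On an arbitrary closed manifold and in any stable dimension, we show
that fibrewise mixing is necessary and sufficient for all H\"older potentials to
have a unique equilibrium state, and that it is automatic if and only if the
corresponding Anosov diffeomorphisms are all transitive. Uniqueness and
exponential decay extend to potentials with log-integrable H\"older constant, and
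no smaller power of the logarithm suffices.
\end{abstract}

\keywords{Random dynamical systems; Anosov diffeomorphisms; equilibrium states;
decay of correlations}
\subjclass[2020]{37D20; 37D35; 37H05}
\maketitle
\tableofcontents

\section{Introduction}

An equilibrium state of a map $T:M\to M$ and a potential $\phi$ is an invariant
probability measure at which entropy plus the integral of $\phi$ is largest. By
the work of Sinai, Ruelle and Bowen, a H\"older potential over a transitive Anosov
diffeomorphism of a connected manifold has exactly one equilibrium state, and this
state mixes exponentially fast \cite{Bow,Rue}. Whether transitivity has to be
assumed is an open question going back to Smale \cite{Sma}. It is automatic in
codimension one, by Newhouse \cite{New}, and on infranilmanifolds, by Franks and
Manning \cite{Fra,Man}.

In the random theory $T$ is replaced by a skew product
$F(\omega,x)=(\theta\omega,T_\omega x)$ over an ergodic system
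$(\Omega,\PP,\theta)$, and one maximises $h_\nu(F\mid\PP)+\int\phi\dd\nu$ over the
invariant measures with marginal $\PP$; see \cite{Bog,Kif,KL}. Results on
hyperbolic fibre maps come with some irreducibility assumption. Gundlach and
Kifer obtained existence and uniqueness of equilibrium states, in any dimension,
under random forms of transitivity or specification \cite{GK,GK2}. Random
perturbations of one transitive map are treated in \cite{DFGV}. Huang, Lian and Lu
\cite{HLL} assume topological mixing on fibres, uniformly in $\omega$. They verify
it for transitive quasi-periodically forced systems and for maps which preserve a
common measure of full support. Under the same assumption Liu \cite{Liu} proved
uniform exponential decay of correlations for the SRB measure on surfaces, and the
assumption is also made in the recent paper \cite{LZZ}.

The work closest to ours is that of Amorim, Castro, Saussol and Vaienti
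\cite{ACSV}. Their hypothesis (H1) asks for $C^2$ fibre maps which are uniformly
hyperbolic, preserve deterministic cone fields and have a one-dimensional stable
direction. Their hypothesis (H2) asks that a fibrewise mixing time be finite with
positive probability. Under both, they prove that a uniformly H\"older potential
has a unique relative equilibrium state, with quenched correlations bounded by
$C(\omega)\Lambda^n$ for a measurable $C$. Under a further tail estimate (H2$'$)
they obtain $C\in L^p$ for each finite $p$, with a rate depending on $p$.

Our first result is that (H1) alone implies (H2), (H2$'$), and even the uniform
mixing of \cite{HLL}, and that $C$ can be taken independent of $\omega$. The same
holds in every stable dimension on tori and infranilmanifolds. We need neither
deterministic cones nor continuity in $\omega$, and $C^1$ maps suffice.

Our second result concerns arbitrary manifolds and dimensions. There (H2) is
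equivalent to uniqueness of equilibrium states for all H\"older potentials, and the
decay estimates of \cite{ACSV} remain true. For uniqueness, and for decay with a
measurable constant, the H\"older constant of the potential need only be tempered.

Our third result shows how far one can go. Removing the mixing hypothesis on every
manifold is equivalent to a positive answer to Smale's question, which we do not
settle. The logarithmic moment which ensures temperedness cannot be lowered to any
smaller power of the logarithm.

Automatic mixing is proved by a closing argument. We record, at a fixed resolution,
the hyperbolic splitting and the region reached by an unstable disc. Within a
bounded time the record repeats. The composition of the maps between the two
occurrences is then an Anosov diffeomorphism which sends that region into itself,
and the deterministic theorems force the region to be $M$. The pigeonhole step is
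akin to one used by Wolfowitz \cite{Wol} for products of stochastic matrices.

The analytic part adapts known ideas. We use conformal measures on unstable leaves
in the tradition of Margulis \cite{Mar}, and push them forward as in \cite{CPZ,PP}.
Convergence comes from coupling, as in \cite{You,BL,Ste}, and uniqueness from
differentiability of the pressure, as in \cite{Rue}. Our densities live on entire
leaves. We therefore never cut a leaf into admissible pieces, and its dimension
plays no role.

Section~\ref{sec:setup} contains the statements and Section~\ref{sec:ex} the
examples. Automatic mixing is proved in Section~\ref{sec:geom}.
Sections~\ref{sec:conf} and~\ref{sec:PF} construct an invariant measure and bound
its correlations. Section~\ref{sec:eq} shows that it is the only equilibrium state,
and Section~\ref{sec:nec} that uniqueness requires mixing.
Section~\ref{sec:proofs} assembles the proofs of the main theorems.

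\section{Setup and main results}\label{sec:setup}

Let $M$ be a closed connected Riemannian manifold with distance $d$. Let $\theta$
be an invertible ergodic measure-preserving map of a complete Lebesgue probability
space $(\Omega,\PP)$. Given a measurable map
$\omega\mapsto T_\omega\in\mathrm{Diff}^1(M)$, put
$F(\omega,x)=(\theta\omega,T_\omega x)$ and write
$F^n(\omega,x)=(\theta^n\omega,T^n_\omega x)$ for $n\in\mathbb Z$. We discard
$\theta$-invariant null sets without comment.

\begin{definition}\label{def:anosov}
We call $F$ a \emph{random Anosov system of index $s$}, where $0<s<\dim M$, if the
maps $T_\omega$ lie in a compact subset of $\mathrm{Diff}^1(M)$, and there are
constants $C_0\ge1$, $\lambda>0$ and invariant splittings
$T_xM=E^s(\omega,x)\oplus E^u(\omega,x)$ with $\dim E^s=s$ and
\[
\|DT^n_\omega|_{E^s(\omega,x)}\|\le C_0e^{-\lambda n},\qquad
\|DT^{-n}_\omega|_{E^u(\omega,x)}\|\le C_0e^{-\lambda n}
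\qquad\text{for all }\omega,\ x\text{ and }n\ge0.
\]
\end{definition}

By the Arzel\`a--Ascoli theorem, the systems of \cite{ACSV} satisfying (H1) are
random Anosov systems of index $1$.

\subsection{Relative entropy, pressure and potentials}

Let $\mathcal M(F\mid\PP)$ be the set of $F$-invariant probability measures
$\nu=\nu_\omega(\mathrm dx)\PP(\mathrm d\omega)$. The relative entropy of such a
measure is
\[
h_\nu(F\mid\PP)=\sup_{\mathcal P}\lim_{n\to\infty}\frac1n\,
\EE\,H_{\nu_\omega}\Big(\bigvee_{k=0}^{n-1}(T_\omega^k)^{-1}\mathcal P\Big),
\]
where $\mathcal P$ runs over the finite Borel partitions of $M$. A \emph{potential}
is a measurable function $\phi$ on $\Omega\times M$ such that
$\phi_\omega=\phi(\omega,\cdot)$ is continuous and
$\EE\|\phi_\omega\|_\infty<\infty$. Its pressure $\Ptop(\phi)$ is the supremum of
$h_\nu(F\mid\PP)+\int\phi\dd\nu$ over $\mathcal M(F\mid\PP)$. A maximiser is a
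\emph{relative equilibrium state}.

Put $S_n\phi=\sum_{k=0}^{n-1}\phi\circ F^k$. A set $E\subset M$ is
$(\omega,n,\e)$-spanning if for each $x\in M$ some $y\in E$ satisfies
$d(T^k_\omega x,T^k_\omega y)\le\e$ for $0\le k<n$. Let $Z_n(\phi,\e,\omega)$ be the
infimum of $\sum_{y\in E}e^{S_n\phi(\omega,y)}$ over such sets. We use the
following classical facts.

\begin{proposition}\label{prop:classical}
Let $F$ be a random Anosov system.
\begin{enumerate}
\item \textup{(\cite{Bog,Kif}, \cite[\S1.2]{KL})} For every potential,
$\Ptop(\phi)=\lim_{\e\to0}\limsup_{n}\frac1n\EE\log Z_n(\phi,\e,\cdot)$.
\item \textup{(\cite[\S\S1.5--1.6]{Arn})} The set $\mathcal M(F\mid\PP)$ is compact
in the weakest topology making $\nu\mapsto\int\phi\dd\nu$ continuous for all
potentials. Every non-empty forward invariant random compact set carries one of its
elements.
\item \textup{(\cite[\S\S1.1--1.3]{KL})} The relative entropy is affine and, $F$
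being expansive on fibres, it is finite and upper semicontinuous.
\end{enumerate}
\end{proposition}

For $\beta\in(0,1]$ let $[f]_\beta$ be the $\beta$-H\"older constant of $f$, and put
$\|f\|_\beta=\|f\|_\infty+[f]_\beta$.

\begin{definition}
A potential is \emph{uniformly $\beta$-H\"older} if $\|\phi_\omega\|_\beta$ is
essentially bounded. It is \emph{tempered $\beta$-H\"older} if, almost surely,
$[\phi_\omega]_\beta<\infty$ and
$|n|^{-1}\log^+[\phi_{\theta^n\omega}]_\beta\to0$ as $|n|\to\infty$.
\end{definition}

By the ergodic theorem, $\EE\log^+[\phi_\omega]_\beta<\infty$ implies temperedness.
In particular every $\phi\in L^1(\Omega;C^\beta(M))$ is tempered.

\subsection{Main theorems}

Let $W^u_\e(\omega,x)$ be the open ball of radius $\e$ about $x$ in the intrinsic
metric of its unstable leaf. For $\delta,\e>0$ define the mixing time
\[
N_{\delta,\e}(\omega)=\inf\{n\ge1:\ T^n_\omega W^u_\e(\omega,x)
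\text{ is $\delta$-dense in $M$ for all }x\in M\}.
\]
We call $F$ \emph{uniformly mixing} if every $N_{\delta,\e}$ is bounded. There are
two weaker conditions.

\begin{hypM}
For all $\delta,\e>0$ one has $\PP[N_{\delta,\e}<\infty]>0$.
\end{hypM}

\begin{hypMM}
For all $\delta,\e>0$ there are $B,c,I,\iota>0$ such that, for all $n\geq1$,
\[
\PP\big[\#\{0\le j<n:N_{\delta,\e}(\theta^j\omega)\le B\}<cn\big]\le Ie^{-\iota n}.
\]
\end{hypMM}

\begin{remark}
The local unstable manifolds of \cite{ACSV} lie between two of our balls of
comparable radii. Hence Hypothesis M is their (H2), and uniform mixing implies their
(H2$'$). In turn (H2$'$) implies Hypothesis M$'$. Indeed, it says that $k$
successive mixing times add up to less than $c'k$ outside an event of probability
exponentially small in $k$. When they do, at least $k/2$ of them are at most $2c'$,
and we take $k=\lfloor n/c'\rfloor$.
\end{remark}

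For $\upsilon\in\mathcal M(F\mid\PP)$ write
\[
\mathrm{Cor}_{\omega,n}(f,g)=\Big|\int f\circ T^n_\omega\;g\dd\upsilon_\omega
-\int f\dd\upsilon_{\theta^n\omega}\int g\dd\upsilon_\omega\Big|.
\]
By \emph{exponential decay with constant $C$} we mean that there is
$\Lambda\in(0,1)$ such that, for almost every $\omega$, all $n\ge1$ and all
$f,g\in C^\beta(M)$,
\begin{equation}\label{eq:decay}
\mathrm{Cor}_{\omega,n}(f,g)+\mathrm{Cor}_{\theta^{-n}\omega,n}(f,g)
\le C(\omega)\Lambda^n\|f\|_\beta\|g\|_\beta .
\end{equation}

\begin{mainthm}\label{thm:A}
Let $F$ be a random Anosov system of index $s$. Suppose that $s=1$, or that
$s=\dim M-1$, or that $M$ is an infranilmanifold, or more generally that
\begin{equation}\tag{T}\label{eq:T}
\text{every map $T^n_\omega$, $n\ge1$, which is Anosov of index $s$ is transitive.}
\end{equation}
Then $F$ is uniformly mixing. Every tempered $\beta$-H\"older potential has a unique
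relative equilibrium state, which has exponential decay with a finite measurable
constant $C$. If the potential is uniformly $\beta$-H\"older, then $C$ can be taken
independent of $\omega$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
For a random Anosov system $F$ of any index, the following are equivalent:
\begin{enumerate}
\item[(i)] Hypothesis M holds;
\item[(ii)] every tempered H\"older potential has a unique relative equilibrium state;
\item[(iii)] no uniformly Lipschitz potential has two relative equilibrium states.
\end{enumerate}
When they hold, the equilibrium state of a tempered $\beta$-H\"older potential has
exponential decay with a finite measurable constant $C$. For a uniformly
$\beta$-H\"older potential one can take $C\in L^p(\PP)$, for any given $p<\infty$,
under Hypothesis M$'$, and $C$ independent of $\omega$ if $F$ is uniformly mixing.
\end{mainthm}

\begin{mainthm}\label{thm:C}
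\textup{(1)} Fix $M$ and $s$. If all Anosov diffeomorphisms of $M$ of index $s$ are
transitive, the conclusions of Theorem~\ref{thm:A} hold for all random Anosov systems
on $M$ of index $s$. Otherwise both mixing and uniqueness fail for one of these
systems.

\textup{(2)} There are a uniformly mixing random Anosov system on $\mathbb T^2$ and a
bounded potential with two relative equilibrium states such that
$\EE(\log^+[\phi_\omega]_1)^p<\infty$ for all $0<p<1$.
\end{mainthm}

\section{Examples}\label{sec:ex}

\begin{example}
Take finitely many Anosov diffeomorphisms of $\mathbb T^d$ with common stable and
unstable cone fields, on which they are uniformly contracting and expanding. Compose
them according to any stationary ergodic process. Theorem~\ref{thm:A} gives
\eqref{eq:decay} with a deterministic constant for every uniformly H\"older
potential. In \cite[\S3]{ACSV} this example is treated for $d=2$ and a Gibbs
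process, with $C\in L^p$.
\end{example}

\begin{example}
Suppose that the maps $T_\omega$ preserve a common probability measure of full
support. Every point is then non-wandering for $T^n_\omega$, so \eqref{eq:T} holds on
any $M$. This recovers the mixing criterion of \cite{HLL} for such systems.
\end{example}

The last example proves Theorem~\ref{thm:C}(2). Its mechanism is that of Hofbauer's
potentials \cite{Hof}, with the long-range interaction supplied by the base.

\begin{example}\label{ex:sharp}
Let $\Omega$ be the group of $2$-adic integers with Haar measure, and let
$\theta\omega=\omega+1$. Put $\ell(\omega)=2^{v(\omega)+1}$, where $v$ is the
$2$-adic valuation. Since $\PP[v=j]=2^{-j-1}$, we have $\EE\ell^p<\infty$ for
$0<p<1$. Let every $T_\omega$ be the automorphism
$T=\left(\begin{smallmatrix}3&1\\2&1\end{smallmatrix}\right)$ of $\mathbb T^2$. It
has two fixed points $q_1,q_2$. Let $\Gamma$ be a Lipschitz constant for $T^{\pm1}$.

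Choose a finite partition $\mathcal P$ whose diameter is below an expansivity
constant of $T$. We arrange that two of its atoms are balls $U_i=B(q_i,\rho)$ with
$TU_1\cap U_2=TU_2\cap U_1=\varnothing$. For $t>0$ set
\[
\phi_\omega(x)=-t\min\{1,\ \Gamma^{\ell(\omega)}d(x,\{q_1,q_2\})/\rho\}.
\]
This potential is bounded, and $\log^+[\phi_\omega]_1=O(\ell(\omega))$. Both measures
$\PP\times\delta_{q_i}$ have zero relative entropy and give $\phi$ zero integral. So
it suffices to show that $\Ptop(\phi)\le0$ when $t$ is large.

Call $i$ a \emph{defect} of $x$ if $T^ix\notin U_1\cup U_2$. If $i$ is a defect and
$0\le k\le\ell(\theta^{i+k}\omega)$, then
$d(T^{i+k}x,\{q_1,q_2\})\ge\Gamma^{-k}\rho$, so $\phi(F^{i+k}(\omega,x))=-t$. This
applies to $k=0$. For each $j\geq0$ it also applies to the $k\in[0,2^{j+1})$ with
$v(\omega+i+k)=j$. Thus a block of $b$ consecutive times beginning with a defect
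contributes at most $-t\max\{1,\lfloor\log_2b\rfloor\}$ to a Birkhoff sum.

An itinerary of length $n$ consists of an initial stay in one $U_i$, followed by
blocks each made of a defect and a stay in one $U_i$. The stays may be empty.
Therefore
\[
\sum_{P\in\bigvee_{i=0}^{n-1}T^{-i}\mathcal P}\ \sup_Pe^{S_n\phi(\omega,\cdot)}
\le2(n+1)\sum_{q\ge0}\Big(2\,\#\mathcal P\sum_{b\ge1}
e^{-t\max\{1,\lfloor\log_2b\rfloor\}}\Big)^q\le4(n+1)
\]
for large $t$. By expansivity, for each $\e$ there is $j$ such that points with the
same itinerary on $[-j,j]$ are $\e$-close. Hence
$Z_n(\phi,\e,\omega)\le4(n+1)(\#\mathcal P)^{2j}$, and
Proposition~\ref{prop:classical}(1) gives $\Ptop(\phi)\le0$.
\end{example}

\section{Geometric theory and automatic mixing}\label{sec:geom}

From now on $F$ is a random Anosov system. We first fix the geometric constants, and
then derive uniform mixing from \eqref{eq:T}.

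\subsection{Invariant manifolds}

Let $\Gamma\ge2$ bound $\|DT_\omega^{\pm1}\|$, and choose $n$ with
$C_0^{-1}e^{\lambda n}-C_0e^{-\lambda n}\ge1$. Unit vectors $v\in E^s$ and
$w\in E^u$ satisfy $1\le\|DT^n_\omega(v-w)\|\le\Gamma^n\|v-w\|$. So the angle between
$E^s$ and $E^u$ is bounded below.

Let $\mathcal H$ be the closure of the set of sequences
$(T_{\theta^n\omega})_{n\in\mathbb Z}$ in $\mathrm{Diff}^1(M)^{\mathbb Z}$. It is
compact and shift-invariant. By taking limits, the splitting extends to
$\mathcal H\times M$ with the same estimates. The extension is unique, because $E^s$
and $E^u$ consist of the vectors with bounded forward and backward orbit
respectively. It is therefore continuous. Thus the usual stable manifold theory
applies with uniform constants.

When $\omega$ is fixed we use the following notation. Put $M_n=\{n\}\times M$,
identified with $M$ when convenient. Define a map $T$ of $\mathbb Z\times M$ by
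$T(n,x)=(n+1,T_{\theta^n\omega}x)$. For $x\in M_n$ and $\tau\in\{s,u\}$, let
$W^\tau(x)\subset M_n$ be the leaf through $x$. Let $d^\tau$ be its intrinsic distance
and $W^\tau_\rho(x)$ its open balls.

\begin{proposition}[{\cite[\S\S6.2, 6.4, 19.1]{KH}; see also \cite[\S3]{HLL}}]
The leaves are complete immersed $C^1$ manifolds tangent to $E^s$ and $E^u$. Their
closed balls of a given radius depend continuously, in the Hausdorff metric, on the
point of $\mathcal H\times M$. There are $\e_0,\alpha_0\in(0,1)$ and $K,D\ge1$,
independent of $\omega$, with the following properties.
\begin{enumerate}
\item[(G1)] For $k\ge0$, the map $T^k$ on stable leaves and the map $T^{-k}$ on
unstable leaves are $C_0e^{-\lambda k}$-Lipschitz.
\item[(G2)] The set $W^s_{\e_0}(x)\cap W^u_{\e_0}(y)$ has at most one point. If
$x,y\in M_n$ and $d(x,y)<\e_0/K$, it has one, denoted by $[x,y]$, and both
$d^s(x,[x,y])$ and $d^u(y,[x,y])$ are at most $Kd(x,y)$.
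\item[(G3)] If $d(x,p)$ and $d(x',p)$ are less than $\e_0/K$, then
$d^u([x,p],[x',p])\le Kd(x,x')^{\alpha_0}$.
\item[(G4)] For $\rho\le\e_0$ and integers $k\ge1$, a leaf ball of radius $k\rho$ is
covered by $D^k$ leaf balls of radius $\rho$.
\end{enumerate}
\end{proposition}

No smoothness beyond $C^1$ is needed for (G3). The orbits of the two brackets stay
$O(\e_0)$-close as long as $\Gamma^kd(x,x')\le\e_0$, and one then applies (G1).
Property (G4) follows by induction from the case $k=2$, since leaves are length
spaces. We fix
\[
r=\frac{\e_0}{20K^2},\qquad \e_1=\frac r{\Gamma K}.
\]
By the uniqueness in (G2),
\begin{equation}\label{eq:bracket}
T^n[x,y]=[T^nx,T^ny]\quad\text{if } d(T^jx,T^jy)<\e_1\text{ for }0\le j\le n.
\end{equation}
Together with (G1), this shows that $F$ is expansive on fibres.

\subsection{Closing and uniform mixing}

\begin{lemma}\label{lem:closing}
There are $L_0\ge1$ and a finite partition of $\Omega$ with the following property.
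If $n\ge L_0$ and $\omega,\theta^n\omega$ lie in the same class, then $T^n_\omega$ is
an Anosov diffeomorphism of index $s$.
\end{lemma}

\begin{proof}
Write $v=v^s+v^u$ in the splitting over $\omega$, and consider the cone fields
\[
\mathcal C^u_a(\omega)=\{\|v^s\|\le a\|v^u\|\},\qquad
\mathcal C^s_a(\omega)=\{\|v^u\|\le a\|v^s\|\}.
\]
The splitting is continuous on the compact space $\mathcal H\times M$. So we can
divide $\Omega$ into finitely many classes such that
$\mathcal C^u_{1/4}(\omega')\subset\mathcal C^u_{1/2}(\omega)$ and
$\mathcal C^s_1(\omega)\subset\mathcal C^s_2(\omega')$ at every point of $M$ whenever
$\omega,\omega'$ are in one class.

For $n$ larger than a constant, $DT^n_\omega$ maps $\mathcal C^u_1(\omega)$ into
$\mathcal C^u_{1/4}(\theta^n\omega)$, its inverse maps
$\mathcal C^s_2(\theta^n\omega)$ into $\mathcal C^s_{1/2}(\omega)$, and both at least
double the lengths of the vectors concerned. If $\omega$ and $\theta^n\omega$ are in
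one class, the cone criterion \cite[\S6.4]{KH} therefore applies to $T^n_\omega$ with
the cones $\mathcal C^u_1(\omega)$ and $\mathcal C^s_1(\omega)$.
\end{proof}

\begin{proposition}\label{prop:mixing}
Assume \eqref{eq:T}. For all $\delta,\e>0$ there is $n_0$ such that
$T^n_\omega W^u_\e(\omega,x)$ is $\delta$-dense for all $\omega$, all $x$ and all
$n\ge n_0$.
\end{proposition}

\begin{proof}
Choose $\gamma>0$ with $2\gamma\le\delta$ and $4K\gamma\le\min\{\e,\e_0\}$. Choose an
integer $L\ge L_0$ with $2KC_0e^{-\lambda L}<1$, and a finite cover $\mathcal U$ of
$M$ by closed balls of radius $\gamma/2$. Fix $\omega$ and $x\in M_0$.

\step{1}{We construct sets $U_i\subset M_{iL}$, each a union of members of
$\mathcal U$, with $T^LU_i\subset U_{i+1}$.}
Put $Y_0=\{x\}$ and
\[
Y_{i+1}=T^L\Big(\bigcup_{y\in Y_i}W^u_{2K\gamma}(y)\Big).
\]
Pulled back to time $0$, the enlargement made at stage $i$ has size at most
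$2^{-i}\cdot2K\gamma$. Hence $Y_i\subset T^{iL}W^u_\e(x)$. Let $U_i$ be the union of
the members of $\mathcal U$ which contain a point at distance less than $\gamma$ from
$Y_i$. It is closed and has non-empty interior.

If $x'\in U_i$, then $d(x',y)<2\gamma$ for some $y\in Y_i$. The point $z=[x',y]$ lies
in $W^u_{2K\gamma}(y)$, so $T^Lz\in Y_{i+1}$. Moreover
$d(T^Lx',T^Lz)\le2K\gamma C_0e^{-\lambda L}<\gamma$. Thus $T^Lx'\in U_{i+1}$.

\step{2}{We show that $U_i=M$ after a bounded number of stages.}
Let $i_*$ be $2^{\#\mathcal U}$ times the number of classes in
Lemma~\ref{lem:closing}. There are $0\le i<j\le i_*$ such that $U_i=U_j$ as subsets of
$M$, and $\theta^{iL}\omega$ and $\theta^{jL}\omega$ are in one class. Then
$h=T^{(j-i)L}_{\theta^{iL}\omega}$ is Anosov of index $s$, and it is transitive by
\eqref{eq:T}. Step~1 gives $h(U_i)\subset U_i$. A closed forward invariant set with
non-empty interior for a transitive map is the whole space. So $U_i=M$, and then
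$U_{i_*}=M$ by Step~1.

\step{3}{Conclusion.}
It follows that $Y_{i_*}$, and hence $T^{i_*L}W^u_\e(x)$, is $\delta$-dense. The
number $i_*L$ does not depend on $\omega$ or $x$. Finally
$T^kW^u_\e(x)\supset W^u_\e(T^kx)$ when $C_0e^{-\lambda k}\le1$, which gives the claim
for $n=k+i_*L$ and all such $k$.
\end{proof}

\section{Conformal measures on unstable leaves}\label{sec:conf}

In Sections~\ref{sec:conf}--\ref{sec:eq} we assume Hypothesis M and fix a tempered
$\beta$-H\"older potential $\phi$. We work along the orbit of a typical $\omega$ and
write $\phi(n,x)=\phi_n(x)=\phi(\theta^n\omega,x)$.

\subsection{Good times and distortion}

Define
\[
t_0=\frac{\lambda}{2(\lambda+\log\Gamma)},\quad \alpha=\alpha_0\beta t_0,\quad
\eta=\frac{\lambda\alpha}2,\quad \varpi(t)=\max\{t^\alpha,t\},\quad
Q=\frac2r\log(2D),
\]
and
\[
V_n=1+\sum_{k\in\mathbb Z}e^{-\eta|k|}[\phi_{n+k}]_\beta .
\]
By temperedness $V_n$ is finite, and $V_{n+k}\le e^{\eta|k|}V_n$.

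Put $N_n=N_{\delta,\e}(\theta^n\omega)$ with $\e=r/2$ and $\delta=r/(8C_0K)$. Suppose
that $N=N_n$ is finite. Then
\begin{equation}\label{eq:hit}
T^NW^u_r(x)\cap W^s_r(p)\ne\varnothing\qquad\text{for all }x\in M_n,\ p\in M_{n+N}.
\end{equation}
Indeed, there is $y\in T^NW^u_{r/2}(x)$ with $d(p,y)<2\delta$, and $[p,y]$ lies in
this intersection by (G1) and (G2).

Given an integer $A$, call the time $n$ \emph{good} if
\[
N_n+V_n+\sum_{k=0}^{N_n-1}\|\phi_{n+k}\|_\infty\le A .
\]
By Hypothesis M we can fix $A$ so that time $0$ is good with positive probability. Let
$G(\ell,n)=G_\omega(\ell,n)$ be the number of good times in $[\ell,n)$. By the ergodic
theorem, good times have positive density in both directions.

Constants implied by $O(\cdot)$ depend only on $\beta$ and on the constants of
Section~\ref{sec:geom}. The symbol $C_A$ denotes a constant, at least $1$, which may
also depend on $A$ and may change from line to line.

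Let $p\in M_n$ and $z\in W^s_r(p)$, and put $U_z=W^u_{5Kr}(z)$. By the uniqueness in
(G2),
\begin{equation}\label{eq:disjoint}
\text{the balls $U_z$, $z\in W^s_r(p)$, are pairwise disjoint.}
\end{equation}
For a continuous function $u$ with compact support in $W^u_{3r}(p)$, define its
\emph{transport} to $W^u(z)$ by
\[
u^z(x)=u([x,p])\,e^{\Delta(x)},\qquad
\Delta(x)=\sum_{k\ge0}\big(\phi(T^k[x,p])-\phi(T^kx)\big)\qquad(x\in U_z),
\]
and $u^z=0$ outside $U_z$. By (G2), the map $x\mapsto[x,p]$ is a bijection from
$\{u^z\ne0\}$ onto $\{u\ne0\}$ with inverse $y\mapsto[y,z]$. In particular $u^z$
vanishes outside $W^u_{4Kr}(z)$. We mostly transport the function
\[
b_p(y)=\max\{0,\min\{1,2-d^u(y,p)/r\}\},\qquad y\in W^u(p).
\]

\begin{lemma}\label{lem:dist}
Let $x,y,p\in M_n$ and $z\in W^s_r(p)$.
\begin{enumerate}
\item[(a)] If $y\in W^s_{\e_0}(x)$, then
$\sum_{k\ge0}|\phi(T^kx)-\phi(T^ky)|\le C_0V_n$.
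\item[(b)] If $y\in W^u(x)$, then
$\sum_{k\ge1}|\phi(T^{-k}x)-\phi(T^{-k}y)|\le C_0V_n\varpi(d^u(x,y))$.
\item[(c)] On $W^u(z)$ one has $0\le b_p^z\le e^{O(V_n)}$ and
$|b^z_p(x)-b^z_p(y)|\le e^{O(V_n)}\varpi(d^u(x,y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (G1), since $\eta\le\lambda\beta$ and
$t^\beta\le\varpi(t)$. Part (a) gives the first bound in (c).

Let $x,y\in U_z$. By (G1) and (G3), the $k$-th term of $\Delta(x)-\Delta(y)$ is at
most
\[
O(1)[\phi_{n+k}]_\beta\min\{e^{-\lambda\beta k},\Gamma^{\beta k}d(x,y)^{\alpha_0\beta}\}
\le O(1)[\phi_{n+k}]_\beta\,e^{-\lambda\beta k/2}d(x,y)^\alpha
\]
in absolute value. Here we used $\min\{a,b\}\le a^{1-t_0}b^{t_0}$. Thus
$|\Delta(x)-\Delta(y)|\le O(V_n)d(x,y)^\alpha$. With (G3) and the Lipschitz bound for
$b_p$, this proves the second bound on $U_z$. If $b^z_p(x)\ne0$ and $y\notin U_z$, then
$d^u(x,y)\ge Kr$, and the first bound suffices.
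\end{proof}

\subsection{Conformal families}

For a function $u$ on an unstable leaf $W$, define the function $\LL u$ on $TW$ by
\[
\LL u=(e^\phi u)\circ T^{-1}.
\]
We consider families $m$ consisting of one positive Radon measure on each unstable
leaf of each $M_n$, for the leaf topology. We write $m(u)$ for the integral of $u$ over
the leaf on which it is defined, and put
\[
\sigma_n=\sigma_n(m)=\sup_{x\in M_n}m(W^u_r(x)).
\]

\begin{definition}
The family $m$ is \emph{conformal} if $0<\sigma_n<\infty$ for all $n$, and
\[
m(\LL u)=m(u),\qquad m(u^z)=m(u)
\]
for all compactly supported continuous $u$ and all transports $u^z$.
\end{definition}

The first identity extends to all integrable $u$. Together with (G4) it gives
\begin{equation}\label{eq:sigma}
e^{-\|\phi_n\|_\infty-O(1)}\sigma_n\le\sigma_{n+1}\le e^{\|\phi_n\|_\infty+O(1)}\sigma_n .
\end{equation}
For $x\in M_n$ put $\psi_x=e^{-Qd^u(x,\cdot)}$ on $W^u(x)$. Summing over annuli of width
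$r/2$ and using (G4), we get
\begin{equation}\label{eq:tail}
\int_{d^u(x,\cdot)\ge jr/2}\psi_x\dd m\le\sigma_n\sum_{k\ge j}D^{k+1}e^{-Qkr/2}
=2^{1-j}D\sigma_n\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{lem:exist}
A conformal family exists.
\end{lemma}

\begin{proof}
Fix $o\in M$ and put $o_J=(J,o)$ for $J\in\mathbb Z$. Let $J\ge\max\{n,0\}$. For $u$ on
a leaf $W\subset M_n$ define
\begin{equation}\label{eq:mJ}
m^J(u)=\sum_{y\in T^{J-n}W\cap W^s(o_J)}\LL^{J-n}u(y)\,e^{-Qd^s(o_J,y)} .
\end{equation}
By (G2), the points of $W^s(o_J)$ in one unstable ball of radius $r$ are $r$-separated
for $d^s$. The summation in \eqref{eq:tail}, carried out in $W^s(o_J)$, gives
$0<\sigma_J(m^J)\le2D$. Clearly $m^J(\LL u)=m^J(u)$ for $n<J$, so \eqref{eq:sigma}
holds for $m^J$ in that range. Normalise $m^J$ so that $\sigma_0(m^J)=1$. For each $n$,
the numbers $\sigma_n(m^J)$ are then bounded in $J$.

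Let $m(u)$ be the limit of $m^J(u)$ along a free ultrafilter on $\mathbb N$, for $u$
continuous with compact support. This defines Radon measures with
$\sigma_n(m)<\infty$ and $m(\LL u)=m(u)$.

Let $u\ge0$ have a transport $u^z$. The bijection $x\mapsto[x,p]$ preserves stable
leaves, so it matches the terms of $m^J(u^z)$ with those of $m^J(u)$. The logarithm of
the ratio of matching terms is
\[
O\Big(e^{-\lambda(J-n)}+\sum_{k\ge J-n}e^{-\lambda\beta k}[\phi_{n+k}]_\beta\Big).
\]
For fixed $n$ this tends to $0$ uniformly in $p$, $z$ and $u$. Hence $m(u^z)=m(u)$.

It remains to see that $m\ne0$. Choose $p_J\in M_0$ with $m^J(b_{p_J})\ge1/2$, and let
$x$ be the limit of $p_J$ along the ultrafilter. When $J$ is large and $p_J$ is close to
$x$, the transport of $b_{p_J}$ to $z=[p_J,x]$ has $m^J$-integral at least $1/4$. It is
bounded by $e^{O(V_0)}$ and supported in $W^u_{\e_0}(x)$. So $m$ gives positive mass to
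the closure of this ball, and all $\sigma_n$ are positive by \eqref{eq:sigma}.
\end{proof}

Fix a conformal family $m$. For each good time $n$ put $n'=n+N_n$. Choose
$p_n\in M_{n'}$ with $m(W^u_r(p_n))\ge\sigma_{n'}/2$, and write $b_n=b_{p_n}$. By
\eqref{eq:sigma},
\begin{equation}\label{eq:ref}
m(b_n)\ge\sigma_n/C_A,\qquad V_{n'}\le C_A .
\end{equation}

\begin{lemma}\label{lem:lower}
For each $\e>0$ there is a finite measurable function $R_\e$ on $\Omega$ such that
\[
m(W^u_\e(x))\ge e^{-R_\e(\theta^n\omega)}\sigma_n\qquad\text{for all $n$ and all }x\in M_n .
\]
\end{lemma}

\begin{proof}
Let $k\geq n$ be the first good time with $6C_0^2Kre^{-\lambda(k-n)}\le\e$. By
\eqref{eq:hit} there is $z\in W^s_r(p_k)$ with $T^{-N_k}z\in W^u_r(T^{k-n}x)$. By (G1),
\[
T^{-N_k}U_z\subset W^u_{6C_0Kr}(T^{k-n}x)\subset T^{k-n}W^u_\e(x).
\]
Lemma~\ref{lem:dist}(c) and \eqref{eq:ref} give
$m(U_z)\ge m(b_k^z)/C_A\ge\sigma_k/C_A$. Pulling back to time $n$ and using
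\eqref{eq:sigma}, we obtain the claim with
$R_\e(\theta^n\omega)=C_A\big(1+k-n+\sum_{n\le j<k}\|\phi_j\|_\infty\big)$.
\end{proof}

\section{The random Perron--Frobenius operator}\label{sec:PF}

We now show that $\LL$ forgets its initial density at a rate governed by the number of
good times. This produces the candidate equilibrium state together with its decay of
correlations.

\subsection{Coupling of densities}

A positive function $\psi$ on an unstable leaf of $M_n$ is \emph{$a$-regular} if
\[
|\log\psi(x)-\log\psi(y)|\le aV_n\varpi(d^u(x,y))\qquad\text{for all $x,y$ in the leaf.}
\]
It is a \emph{density at time $n$} if $m(\psi)=1$. Put
\[
a_0=2C_0+Q,\qquad a_1=C_0(1+a_0),\qquad a_2=a_1+1,
\]
and say \emph{regular} for $a_0$-regular. By \eqref{eq:tail} and
Lemma~\ref{lem:lower}, $\psi_x/m(\psi_x)$ is a regular density for every $x$.

We have $\varpi(C_0e^{-\lambda k}t)\le C_0e^{-2\eta k}\varpi(t)$ and
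$V_n\le e^{\eta k}V_{n+k}$. So (G1) and Lemma~\ref{lem:dist}(b) show that
\begin{equation}\label{eq:reg}
\text{if $\psi$ is $a$-regular, then $\LL^k\psi$ is $C_0(1+ae^{-\eta k})$-regular.}
\end{equation}
Fix an integer $L\geq1$ with $a_2e^{-\eta L}\le1$. For $k\ge L$, the operator $\LL^k$
sends $a_2$-regular densities to regular ones.

\begin{lemma}\label{lem:split}
There is $\kappa=1/C_A\in(0,\frac12]$ with the following property. If $n$ is good and
$\psi$ is a regular density at time $n$, then
\[
\LL^{N_n}\psi=\kappa\zeta+(1-\kappa)\tilde\psi,
\]
where $\zeta$ is a countable convex combination of the functions $b_n^z/m(b_n)$ with
$z\in W^s_r(p_n)$, and $\tilde\psi$ is an $a_2$-regular density.
\end{lemma}

\begin{proof}
Let $W$ be the leaf of $\psi$. Put $N=N_n$, $\psi'=\LL^N\psi$ and
$\mathcal Z=T^NW\cap W^s_r(p_n)$. The set $\mathcal Z$ is countable by
\eqref{eq:disjoint}. The density $\psi'$ is $a_1$-regular, so
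$C_A^{-1}\le\psi'/\psi'(z)\le C_A$ on $U_z$ for $z\in\mathcal Z$. Define
\[
\Theta=m(b_n)\sum_{z\in\mathcal Z}\psi'(z)=m\Big(\sum_{z\in\mathcal Z}\psi'(z)b^z_n\Big).
\]
The last integrand is at most $C_A\psi'$, so $\Theta$ is finite. By \eqref{eq:hit}, the
balls $W^u_r(T^{-N}z)$ with $z\in\mathcal Z$ cover $W$. Using \eqref{eq:ref}, we get
\[
1=m(\psi)\le C_A\sigma_n\sum_{z\in\mathcal Z}\psi(T^{-N}z)\le C_A\Theta .
\]

Set $\zeta=\Theta^{-1}\sum_{z\in\mathcal Z}\psi'(z)b_n^z$ and $w=\zeta/\psi'$. By
Lemma~\ref{lem:dist}(c) and the regularity of $\psi'$, each summand of $w$ is bounded by
$C_A$ and has modulus of continuity $C_A\varpi$ on the whole leaf. The summands have
disjoint supports. Hence, for a constant $C_A$ which we now fix,
\[
0\le w\le C_A,\qquad|w(x)-w(y)|\le C_A\varpi(d^u(x,y)).
\]
Take $\kappa=1/(2C_A)$. Then $1-\kappa w\ge1/2$, and $\log(1-\kappa w)$ has modulus of
continuity $\varpi$. So $\tilde\psi=\psi'(1-\kappa w)/(1-\kappa)$ is $a_2$-regular. It is
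a density because $m(\zeta)=1$.
\end{proof}

The lemma can be iterated. Let $\psi$ be an $a_2$-regular density at time $\ell$. Let
$n_1,\dots,n_q$ be good times with $n_1\ge\ell+L$ and $n_{i+1}\ge n_i+A+L$, and let
$n\ge n_q+A$. Applying the lemma to the remainder at each $n_i$ gives
\begin{equation}\label{eq:iterate}
\LL^{n-\ell}\psi=\sum_{i=1}^q\kappa(1-\kappa)^{i-1}\LL^{n-n_i'}\zeta_i+(1-\kappa)^q\psi_* .
\end{equation}
Here $\psi_*$ is a density, and $\zeta_i$ is a convex combination of transports of
$b_{n_i}/m(b_{n_i})$. The functions $b_{n_i}$ do not depend on $\psi$.

\begin{proposition}\label{prop:memory}
There is $\vartheta=1-1/C_A\in(0,1)$ such that, for any two $a_2$-regular densities
$\psi,\hat\psi$ at time $\ell$, possibly on different leaves, all $n\ge\ell$ and all
$f\in C^\beta(M_n)$,
\[
|m(\psi\cdot f\circ T^{n-\ell})-m(\hat\psi\cdot f\circ T^{n-\ell})|
\le C_A\vartheta^{G(\ell,n)}\|f\|_\beta .
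\]
\end{proposition}

\begin{proof}
Choosing the times $n_i$ greedily, we can take $q\ge G(\ell,n)/(A+L)-1$. The case $q=0$
is trivial. Otherwise write $b=b_{n_i}$, $p=p_{n_i}$ and $k=n-n_i'$, so that
$k\ge q-i$. The transport of $b\cdot f\circ T^k$ is $x\mapsto b^z(x)f(T^k[x,p])$. By
conformality and (G1),
\[
|m(b^z\cdot f\circ T^k)-m(b\cdot f\circ T^k)|\le C_0e^{-\lambda\beta k}[f]_\beta\,m(b).
\]
Thus $m(f\LL^k\zeta_i)=m(\zeta_i\cdot f\circ T^k)$ is within
$C_0e^{-\lambda\beta k}[f]_\beta$ of a number which does not depend on $\psi$. By
\eqref{eq:iterate}, the difference to be estimated is at most
\[
2C_0\|f\|_\beta\Big(\sum_{i=1}^q(1-\kappa)^{i-1}e^{-\lambda\beta(q-i)}+(1-\kappa)^q\Big),
\]
which is exponentially small in $q$.
\end{proof}

\begin{lemma}\label{lem:unique}
Any two conformal families are proportional.
\end{lemma}

\begin{proof}
Let $m_1,m_2$ be conformal. Then so is $m=m_1+m_2$, and we use \eqref{eq:iterate} for
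$m$. The number $m_1(\zeta_i)=m_1(b_{n_i})/m(b_{n_i})$ does not depend on $\psi$, and
$0\le m_1(\psi_*)\le1$. Letting $q\to\infty$, we see that $m_1(\psi)$ has the same value
$c$ for all $a_2$-regular densities $\psi$ at time $\ell$. By \eqref{eq:reg} and
$\LL$-invariance, $c$ does not depend on $\ell$, and $m_1(\psi)=c\,m(\psi)$ for every
integrable $\psi$ which is $a$-regular for some $a$. Apply this to $\psi_x$ and to
$\psi_x+u$, where $u\ge0$ is Lipschitz with compact support. It follows that $m_1=c\,m$,
and $0<c<1$ since neither family vanishes.
\end{proof}

\subsection{The candidate measure and its decay of correlations}

\begin{proposition}\label{prop:measure}
There is $\upsilon\in\mathcal M(F\mid\PP)$ with the following properties for almost
every $\omega$. Write $\upsilon_n=\upsilon_{\theta^n\omega}$. For $\ell\le n$, every
$a_2$-regular density $\psi$ at time $\ell$, and all $f,g\in C^\beta(M)$,
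\begin{align}
|m(\psi\cdot f\circ T^{n-\ell})-\upsilon_n(f)|
&\le C_A\vartheta^{G(\ell,n)}\|f\|_\beta,\label{eq:conv}\\
|\upsilon_\ell(g\cdot f\circ T^{n-\ell})-\upsilon_\ell(g)\upsilon_n(f)|
&\le C_A\vartheta^{G(\ell,n)}\|f\|_\beta\|g\|_\beta.\label{eq:cor}
\end{align}
Moreover, $\upsilon_n$ is a weak limit of measures $\psi m$, where the $\psi$ are regular
densities at time $n$.
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\step{1}{Construction along one orbit.}
Choose a regular density $\psi^{(j)}$ at each time $j$. By \eqref{eq:reg}, all its
iterates are $a_2$-regular, and they are regular after $L$ steps. Since
$G(\ell,n)\to\infty$ as $\ell\to-\infty$, Proposition~\ref{prop:memory} shows that the
probability measures $(\LL^{n-j}\psi^{(j)})m$ on $M_n$ converge weakly as
$j\to-\infty$. Call the limit $\upsilon_n$. Comparing $\psi$ with
$\LL^{\ell-j}\psi^{(j)}$ gives \eqref{eq:conv}. In particular the limit does not depend
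on the choices. Clearly $T_*\upsilon_n=\upsilon_{n+1}$.

\step{2}{Correlations.}
Let $\|g\|_\beta\le1$, and let $\psi$ be a regular density at time $\ell$. The function
$(g+2)\psi$ is $a_2$-regular, with integral between $1$ and $3$. Apply \eqref{eq:conv} to
its normalisation and let $\psi m$ tend to $\upsilon_\ell$. This gives \eqref{eq:cor}
with $g+2$ on the left-hand side. The constant $2$ contributes nothing, because
$T^{n-\ell}_*\upsilon_\ell=\upsilon_n$.

\step{3}{Dependence on $\omega$.}
By Lemma~\ref{lem:unique}, $\upsilon_0$ depends only on $\omega$. Denote it by
$\upsilon_\omega$. The shift of a conformal family for $\omega$ is one for
$\theta\omega$, so $\upsilon_n=\upsilon_{\theta^n\omega}$.

To check measurability, put $\psi=\psi_{o_{-\ell}}$ and let $f$ be continuous. The limit
of the normalised families $m^J$ along any free ultrafilter is a positive multiple of
$m$, and the tail bound \eqref{eq:tail} holds for them uniformly in $J$. Therefore
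\[
\upsilon_\omega(f)=\lim_{\ell\to\infty}\ \lim_{J\to\infty}
\frac{m^J(\psi\cdot f\circ T^\ell)}{m^J(\psi)} .
\]
By \eqref{eq:mJ}, the numerator and denominator are sums of jointly measurable terms over
$T^{J+\ell}W^u(o_{-\ell})\cap W^s(o_J)$. These countable sets are the sections of a Borel
subset of $\mathcal H\times M$. By the Lusin--Novikov theorem they can be enumerated by
Borel functions. So $\upsilon_\omega(f)$ is measurable in $\omega$.
\end{proof}

\section{Existence and uniqueness of equilibrium states}\label{sec:eq}

Both existence and uniqueness follow from one upper bound for the pressure of
perturbations of $\phi$. With the constants of \eqref{eq:conv}, put
\[
e_k=\frac{C_A}k\sum_{j=0}^{k-1}\EE\,\vartheta^{G_\omega(0,j)} .
\]
By dominated convergence, $e_k\to0$.

\begin{proposition}\label{prop:pressure}
Let $g$ be a potential with $\|g_\omega\|_\beta\le1$ for all $\omega$. If
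$a_0e^{-\eta k}\le1/2$ and $|t|\le1/(2k)$, then
\[
\Ptop(\phi+tg)\le h_\upsilon(F\mid\PP)+\int(\phi+tg)\dd\upsilon+|t|e_k+t^2k .
\]
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\step{1}{We bound $\sigma_0/\sigma_n$ in terms of the entropy of $\upsilon$.}
For $x\in M_0$ let $B_n(x)$ be the open set of $y$ with $d(T^jx,T^jy)<\e_1$ for
$0\le j\le n$. Let $\psi$ be a regular density on a leaf $W\subset M_0$, and put
$\mathcal Z=W\cap W^s_r(x)$. If $y\in W\cap B_n(x)$, then $z=[x,y]$ lies in $\mathcal Z$,
and $T^ny\in W^u_r(T^nz)$ by \eqref{eq:bracket}. Using the $a_1$-regularity of
$\LL^n\psi$ and Lemma~\ref{lem:dist}(a), we obtain
\[
\int_{W\cap B_n(x)}\psi\dd m\le\sum_{z\in\mathcal Z}\int_{W^u_r(T^nz)}\LL^n\psi\dd m
\le e^{O(V_0+V_n)}\sigma_ne^{S_n\phi(x)}\sum_{z\in\mathcal Z}\psi(z).
\]
By \eqref{eq:disjoint} and Lemma~\ref{lem:lower}, the last sum is at most
$e^{O(V_0)+R_r(\omega)}/\sigma_0$. As $B_n(x)$ is open, the bound passes to the weak
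limit:
\[
\upsilon_\omega(B_n(x))\le e^{O(V_0+V_n)+R_r(\omega)}e^{S_n\phi(x)}\sigma_n/\sigma_0 .
\]
Take a finite partition $\mathcal P$ of $M$ of diameter less than $\e_1$, and put
$\mathcal P_n=\bigvee_{j=0}^n(T^j_\omega)^{-1}\mathcal P$. The atom of $\mathcal P_n$
containing $x$ lies in $B_n(x)$. Taking logarithms and integrating in $x$ gives
\begin{equation}\label{eq:entropy}
\log\frac{\sigma_0}{\sigma_n}\le H_{\upsilon_\omega}(\mathcal P_n)
+\int S_n\phi\dd\upsilon_\omega+O(V_0+V_n)+R_r(\omega).
\end{equation}

\step{2}{We bound the exponential moments of $S_ng$.}
Let $\psi$ be a regular density at time $0$. Use $e^x\le1+x+x^2$ for $|x|\le1$, and then
\eqref{eq:conv}. This gives $\log m(\psi e^{tS_kg})\le y(\omega)$, where
\[
y(\omega)=\sum_{j=0}^{k-1}\Big(t\,\upsilon_{\theta^j\omega}(g_{\theta^j\omega})
+|t|C_A\vartheta^{G_\omega(0,j)}\Big)+t^2k^2 .
\]
By \eqref{eq:reg} and (G1), the function $\LL^k(\psi e^{tS_kg})$ is
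$(\frac32C_0+|t|kC_0)$-regular, and hence regular. So we may normalise it and repeat the
estimate. After $\lfloor n/k\rfloor$ rounds fewer than $k$ terms of $S_ng$ remain, and we
find
\begin{equation}\label{eq:moment}
\log m(\psi e^{tS_ng})\le Y_n(\omega):=1+\sum_{0\le i<\lfloor n/k\rfloor}y(\theta^{ik}\omega).
\end{equation}
The function $y$ is bounded, and $\frac1n\EE Y_n\to t\int g\dd\upsilon+|t|e_k+t^2k$.

\step{3}{We construct a spanning set.}
Fix $\e\in(0,r)$ and finitely many points $x_i\in M_0$ whose open balls of radius $\e/K$
cover $M_0$. Let $E_i$ be a maximal $\e$-separated subset of $T^nW^u_\e(x_i)$ for $d^u$.
For every $x\in M_0$, some bracket $[x,x_i]$ lies in $W^s_\e(x)\cap W^u_\e(x_i)$. By (G1),
the set $\bigcup_iT^{-n}E_i$ is therefore $(\omega,n,2C_0\e)$-spanning.

The function $u_i=\LL^n(\psi_{x_i}e^{tS_ng})$ is $O(1)$-regular, by \eqref{eq:reg} and
(G1). The balls $W^u_{\e/2}(z)$ with $z\in E_i$ are disjoint. So Lemma~\ref{lem:lower}
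gives
\[
\sum_{z\in E_i}e^{S_n(\phi+tg)(T^{-n}z)}\le e^Q\sum_{z\in E_i}u_i(z)
\le e^{O(V_n)+R_{\e/2}(\theta^n\omega)}\,\frac{m(u_i)}{\sigma_n}.
\]
By \eqref{eq:tail} and \eqref{eq:moment}, $m(u_i)\le2D\sigma_0e^{Y_n}$. Sum over $i$ and
use \eqref{eq:entropy}. We obtain a finite measurable function $R$, independent of $n$,
such that
\[
X_n:=\log Z_n(\phi+tg,2C_0\e,\omega)-H_{\upsilon_\omega}(\mathcal P_n)
-\int S_n\phi\dd\upsilon_\omega-Y_n\le R(\omega)+R(\theta^n\omega).
\]

\step{4}{We integrate over the base.}
Since $\theta$ preserves $\PP$, the last inequality shows that $X_n^+/n\to0$ in
probability. The fibre maps are $\Gamma$-Lipschitz, so there are spanning sets whose
cardinality grows at most exponentially, uniformly in $\omega$. Hence
\[
X_n^+/n\le\mathrm{const}+\frac2n\sum_{j=0}^{n-1}\|\phi_{\theta^j\omega}\|_\infty .
\]
The right-hand side is uniformly integrable, so $\limsup_n\frac1n\EE X_n\le0$. Also
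$\lim_n\frac1n\EE H_{\upsilon_\omega}(\mathcal P_n)\le h_\upsilon(F\mid\PP)$. Letting
$\e\to0$ and applying Proposition~\ref{prop:classical}(1) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:unique}
The measure $\upsilon$ is the unique relative equilibrium state of $\phi$.
\end{proposition}

\begin{proof}
The case $t=0$ of Proposition~\ref{prop:pressure} shows that $\upsilon$ is an equilibrium
state. Let $\nu$ be any equilibrium state, and let $g$, $k$, $t$ be as in that proposition.
Then $\Ptop(\phi)+t\int g\dd\nu\le\Ptop(\phi+tg)$, and so
\[
t\Big(\int g\dd\nu-\int g\dd\upsilon\Big)\le|t|e_k+t^2k .
\]
Let $t\to0$ from both sides, and then let $k\to\infty$. We get
$\int g\dd\nu=\int g\dd\upsilon$. The functions $g=\mathbf 1_E(\omega)f(x)$ with
$\|f\|_\beta\le1$ determine a measure, so $\nu=\upsilon$.
\end{proof}

\section{Necessity of fibrewise mixing}\label{sec:nec}

When mixing fails we construct a proper random attractor. We then choose a potential
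which balances it against the rest of the dynamics.

\begin{proposition}\label{prop:necessary}
If Hypothesis M fails, some uniformly Lipschitz potential has two relative equilibrium
states.
\end{proposition}

\begin{proof}
Fix $\delta,\e$ with $N_{\delta,\e}=\infty$ on an invariant set of full measure, and put
$\e_2=\e_0/K$. A subset of a fibre is \emph{saturated} if it is a union of unstable
leaves. A \emph{minimal set} is a minimal non-empty closed saturated set. Minimal sets
exist by compactness, and distinct ones are disjoint. If $Y$ is saturated, then (G1) and
(G2) give
\begin{equation}\label{eq:attract}
d(x,Y)<\e_2\quad\Longrightarrow\quad d(T^kx,T^kY)\le C_0e^{-\lambda k}\quad(k\ge0).
\end{equation}

\step{1}{The union $X_\omega$ of the minimal sets over $\omega$ is compact and is not $M$.}
First, $M$ is not minimal. Otherwise every unstable leaf would be dense, and by
compactness there would be $\rho$ such that every $W^u_\rho(\omega,x)$ is $\delta$-dense.
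Then (G1) would give $N_{\delta,\e}(\theta^{-k}\omega)\le k$ for large $k$.

Next, two distinct minimal sets $Y,Y'$ are at positive distance. So \eqref{eq:attract}
forces $d(T^{-k}Y,T^{-k}Y')\ge\e_2$ for all large $k$. The number of minimal sets is thus
at most the largest size of an $\e_2$-separated subset of $M$. Hence $X_\omega$ is a finite
disjoint union of proper compact sets. Since $M$ is connected, $X_\omega\ne M$.

\step{2}{The family $X=(X_\omega)$ is an invariant random compact set.}
Invariance is clear. By the usual characterisation of minimality through uniform
recurrence, $x\in X_\omega$ if and only if for each $j\in\mathbb N$ there is
$k\in\mathbb N$ such that every closed ball of radius $k$ in $W^u(\omega,x)$ meets
$\overline B(x,1/j)$. For fixed $j$ and $k$ this is a closed condition on
$\mathcal H\times M$. So $X$ has a measurable graph. As $\PP$ is complete, the function
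$\varrho(\omega,x)=d(x,X_\omega)$ is measurable.

\step{3}{Some invariant measure gives no mass to $X$.}
The sets
\[
X'_\omega=\{x:\varrho(F^k(\omega,x))\ge\e_2\text{ for all }k\ge0\}
\]
form a forward invariant random compact set. If $X'_\omega$ is empty, then compactness and
\eqref{eq:attract} give $\max_x\varrho(\theta^k\omega,x)\to0$. But
$\max_x\varrho(\cdot,x)$ is positive by Step~1, so by Poincar\'e recurrence this happens
only on a null set. By Proposition~\ref{prop:classical}(2), both $X$ and $X'$ carry
elements of $\mathcal M(F\mid\PP)$.

\step{4}{We choose the potential.}
Put $\chi=\max\{0,1-\varrho/\e_2\}$, which is uniformly Lipschitz, and let
$\nu\in\mathcal M(F\mid\PP)$. By \eqref{eq:attract} and recurrence,
$\nu(0<\varrho<\e_2)=0$. Thus $\chi=\mathbf 1_X$ almost everywhere. The sets
$\mathcal M_i=\{\nu\in\mathcal M(F\mid\PP):\int\chi\dd\nu=i\}$, $i=0,1$, are compact, and
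they are non-empty by Step~3.

The function $\nu_\omega(X_\omega)$ is $\theta$-invariant, and hence constant. Conditioning
on $X$ and on its complement therefore writes $\nu$ as a convex combination of elements of
$\mathcal M_0$ and $\mathcal M_1$. By Proposition~\ref{prop:classical}(3), the entropy
attains a maximum $h_i$ on $\mathcal M_i$. For $\phi=(h_0-h_1)\chi$, affinity gives
$h_\nu(F\mid\PP)+\int\phi\dd\nu\le h_0$ for all $\nu$. Equality holds for both maximisers.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:unique} gives (i)$\Rightarrow$(ii). The implication
(ii)$\Rightarrow$(iii) is trivial, and Proposition~\ref{prop:necessary} gives
(iii)$\Rightarrow$(i).

Assume (i). By \eqref{eq:cor}, the estimate \eqref{eq:decay} holds with
\[
C(\omega)=C_A\sup_{n\ge1}\Lambda^{-n}
\big(\vartheta^{G_\omega(0,n)}+\vartheta^{G_\omega(-n,0)}\big).
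\]
Let $\pi>0$ be the probability that time $0$ is good. By the ergodic theorem, $C$ is finite
almost surely for any $\Lambda\in(\vartheta^\pi,1)$.

Now let $\phi$ be uniformly H\"older. Given $B$, we can choose $A$ so that every time $n$
with $N_n\le B$ is good. If $F$ is uniformly mixing, all times are then good, and
$\Lambda=\vartheta$ gives $C=2C_A$. Under Hypothesis M$'$, note that $G_\omega(-n,0)$ and
$G_\omega(0,n)$ have the same law. Hence, for $1\le p<\infty$,
\[
\EE\,C^p\le(2C_A)^p\sum_{n\ge1}\Lambda^{-np}\big(\vartheta^{cnp}+Ie^{-\iota n}\big),
\]
which is finite when $\Lambda$ is close enough to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every point is non-wandering for an Anosov diffeomorphism with a one-dimensional stable or
unstable bundle \cite{New}. The same is true for every Anosov diffeomorphism of an
infranilmanifold \cite{Fra,Man}. On a connected manifold this implies transitivity, by the
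spectral decomposition \cite{Bow}. So \eqref{eq:T} holds in each of the listed cases.
Proposition~\ref{prop:mixing} shows that $F$ is uniformly mixing, and Theorem~\ref{thm:B}
gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If all Anosov diffeomorphisms of $M$ of index $s$ are transitive, then \eqref{eq:T} always
holds and Theorem~\ref{thm:A} applies. Otherwise regard a non-transitive one as a random
system over a one-point base. Hypothesis M would make it transitive, so Hypothesis M fails.
By Proposition~\ref{prop:necessary}, uniqueness fails too. This proves (1). Part (2) is
Example~\ref{ex:sharp}, whose system is uniformly mixing by Theorem~\ref{thm:A}.
\end{proof}

\end{document}
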